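\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\BH}{\mathcal{B}(H)}
\newcommand{\KH}{\mathcal{K}(H)}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\TRO}{\mathrm{TRO}}
\newcommand{\Ad}{\mathop{\mathrm{Ad}}\nolimits}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\mathop{\mathrm{dist}}\nolimits}
\newcommand{\JCstar}{$JC^*$}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}

\begin{document}

\title{Perturbations of \JCstar-triples and TROs}
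\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L70; 47L25; 46L08; 17C65; 46B04}
\keywords{Banach--Mazur distance; Cartan factor; Kadison--Kastler distance;
nuclearity; reversibility; ternary ring of operators}

\begin{abstract}
We extend the Kadison--Kastler stability of separable nuclear $C^*$-algebras to
TROs and \JCstar-triples, and show where it breaks down. Two separable
reversible \JCstar-triples, one of which generates a nuclear TRO of breadth $n$,
are completely isometric whenever their distance is less than $c/\sqrt n$. Here
$c$ is a universal constant, and $C^*$-algebras have breadth one. The order
$1/\sqrt n$ is optimal, and neither finite breadth nor reversibility can be
omitted. From Hilbert spaces and spin factors we construct a continuum of
separable type I TROs, and a continuum of separable type I \JCstar-algebras, no
two of which are linearly isometric, although any two in the same family have
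arbitrarily close copies and Banach--Mazur distance one.
\end{abstract}
\maketitle

\section{Introduction}

A norm closed subspace of $\BH$ is a TRO (\emph{ternary ring of operators}) if
it contains $ab^*c$ along with $a$, $b$ and $c$. It is a \emph{\JCstar-triple}
if it contains $\{a,b,c\}=(ab^*c+cb^*a)/2$. The first class is that of Hilbert
$C^*$-modules, and the second also includes the \JCstar-algebras and the
classical Cartan factors. In both classes the algebra can be read from the
geometry: triple isomorphisms are the surjective linear isometries
\cite{Harris74,Kaup}, and TRO isomorphisms are the surjective complete
isometries \cite{Hamana}. Bunce, Feely and Timoney \cite{BFT} compared the two
by means of the universal TRO of a \JCstar-triple, and introduced reversibility
for triples. They proved that the only Cartan factors which fail to be
universally reversible are the Hilbert spaces of dimension greater than two and
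the spin factors of dimension greater than four.

It is natural to ask whether this rigidity survives a small perturbation. For
$C^*$-algebras the question is due to Kadison and Kastler \cite{KK}, who measured
the distance between two subalgebras of $\BH$ by the Hausdorff distance between
their unit balls. Christensen, Sinclair, Smith, White and Winter \cite{CSSWW}
proved that a separable nuclear $C^*$-algebra is isomorphic to every
$C^*$-algebra sufficiently close to it. Separability is needed \cite{CC}, and the
isomorphism cannot always be taken close to the identity map \cite{Johnson}.
Ricard and Roydor \cite{RR} deduced a noncommutative form of the Amir--Cambern
theorem \cite{Amir,Cambern}: separable nuclear $C^*$-algebras whose completely
bounded Banach--Mazur distance is near enough to one are isomorphic. Recent
preprints settle the von Neumann algebra problem positively \cite{OAI1} and the
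spatial problem for general separable $C^*$-algebras negatively \cite{OAI2}.
Close hereditary subalgebras, and the associated Hilbert modules, were studied by
Brown \cite{Brown}.

Our purpose is to treat the Kadison--Kastler problem for separable nuclear
\JCstar-triples and TROs. We find that, stated without further hypotheses, the
theorem of \cite{CSSWW} is false for TROs and false for \JCstar-algebras,
already in the type I case. There are continuum many pairwise non-isometric
separable type I TROs, any two of which have arbitrarily close copies and are at
Banach--Mazur distance one. The same is true of \JCstar-algebras, even for the
completely bounded distance (Theorem~\ref{DistanceZero}). The first family is
built from Hilbert spaces and the second from spin factors, which are the two
exceptions found in \cite{BFT}.

We also prove a positive theorem, whose two hypotheses exclude these two
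constructions. One is reversibility. The other concerns a number attached to a
TRO, which we call its \emph{breadth}, and which equals $\lceil n/m\rceil$ for
the $n\times m$ matrices with $n\geq m$. If $E$ and $F$ are separable and
reversible, if $E$ generates a nuclear TRO of breadth $n$, and if the distance
between $E$ and $F$ is less than $c/\sqrt n$, then $E$ and $F$ are completely
isometric (Theorem~\ref{Main}). So the operator space structure is stable as well
as the triple structure, although only the norm enters the hypothesis of
closeness. The order $1/\sqrt n$ cannot be improved (Corollary~\ref{Sharp}). For
$C^*$-algebras and reversible \JCstar-algebras the breadth is one and the
threshold is universal.

Section~\ref{secBackground} collects definitions and the results that we quote.
In \S\ref{secRev} we show that a reversible triple generates its symmetrised TRO
in a bounded number of steps, and deduce that closeness passes to linking
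algebras. In \S\ref{secIso} we prove a version of the isomorphism theorem of
\cite{CSSWW} which respects an involution, and obtain the positive results. The
basic counterexamples are in \S\ref{secCartan}, and they are assembled into
examples at distance zero in \S\ref{secZero}.

The arguments of \S\ref{secIso} rest on the averaging methods of \cite{CSSWW}.
We arrange them in a sequence algebra, as is customary in classification theory
(see \cite{Gabe}), because the symmetry is then easy to follow. The comparison of
projections in \S\ref{secRev} is of the kind used for Jordan algebras in
\cite{HOS} and for Hilbert modules in \cite{Solel}. The passage from close pairs
to pairs at distance zero by direct sums is a familiar device, applied in
\cite{RR} to the nonseparable algebras of \cite{CC}.

\section{Background}
\label{secBackground}

Ideals are norm closed, and $x\mapsto x^t$ denotes a transposition of $\BH$. We
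write $\TRO(E)$ for the TRO generated by $E\subseteq\BH$. If $E$ is a
\JCstar-algebra, this is a $C^*$-algebra \cite[\S2]{BFT}. For a TRO $T$, the
closed linear spans of $TT^*$ and $T^*T$ are $C^*$-algebras, denoted
$\mathscr L_T$ and $\mathscr R_T$. We call $T$ \emph{nuclear}, or \emph{type I},
when its linking $C^*$-algebra
\[
\begin{pmatrix}\mathscr L_T&T\\ T^*&\mathscr R_T\end{pmatrix}
\]
has that property, and we call a \JCstar-triple $E\subseteq\BH$ type I when
$\TRO(E)$ is.

As in \cite[Definition 4.1]{BFT}, a \JCstar-subtriple $E$ of $\BH$ is
\emph{reversible} if
\[
a_1a_2^*a_3\cdots a_{2n}^*a_{2n+1}+a_{2n+1}a_{2n}^*\cdots a_3a_2^*a_1\in E
\]
for all $a_1,\dots,a_{2n+1}\in E$. Every TRO is reversible, and so is every
concrete copy of a universally reversible \JCstar-triple.

For closed subspaces $E$ and $F$ of a $C^*$-algebra $\cC$, let $d(E,F)$ be the
least $\gamma$ such that
\[
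\dist(x,F)\leq\gamma\|x\|,\qquad \dist(y,E)\leq\gamma\|y\|
\qquad(x\in E,\ y\in F).
\]
The Kadison--Kastler distance lies between $d(E,F)$ and $2d(E,F)$. We identify
$E^{**}$ with the weak*-closure of $E$ in $\cC^{**}$. By the Hahn--Banach theorem,
\begin{equation}
\label{Bidual}
d(E^{**},F^{**})=d(E,F),\qquad \dist(x,F^{**})=\dist(x,F)\quad(x\in\cC).
\end{equation}

\begin{definition}
The \emph{breadth} of a TRO $T$ is the least $n$ for which there are
$x_1,\dots,x_n,y_1,\dots,y_n\in T^{**}$ such that $\sum x_ix_i^*$ is the identity
of $\mathscr L_T^{**}$ and $\sum y_i^*y_i$ is the identity of
$\mathscr R_T^{**}$. If there is no such $n$, the breadth is infinite.
\end{definition}

A $C^*$-algebra has breadth one, and an $n$-dimensional column Hilbert space has
breadth $n$.

To use reversibility we need an antiautomorphism, which we obtain by doubling.
Let $K=H\oplus H$, let $\kappa$ exchange the two summands, and put
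$\Phi(y)=\kappa y^t\kappa$ for $y\in\mathcal B(K)$. For a \JCstar-subtriple $E$
of $\BH$ put
\[
\tilde E=\{x\oplus x^t:x\in E\},\qquad T_E=\TRO(\tilde E).
\]
Then $\Phi$ fixes $\tilde E$ pointwise, and $d(\tilde E,\tilde F)=d(E,F)$. We
place $\mathcal B(K)$ in the upper right corner of $\cC=M_2(\mathcal B(K))$ and
define
\[
e=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
\Psi\begin{pmatrix}a&b\\c&d\end{pmatrix}
=\begin{pmatrix}\Phi(d)&\Phi(b)\\ \Phi(c)&\Phi(a)\end{pmatrix}.
\]
Thus $\Psi$ is a $*$-antiautomorphism of $\cC$ of order two, with $\Psi(e)=1-e$.
Let $A_E$ be the $C^*$-subalgebra of $\cC$ generated by $1$, $e$ and $\tilde E$.
It is $\Psi$-invariant, and $eA_E(1-e)=T_E$. Let $z\in\cC$ be the projection onto
the first copy of $H$ in both copies of $K$. Then $z$ commutes with $A_E$, and
$A_Ez$ is the linking algebra of $\TRO(E)$ with its two corner projections
adjoined.

\begin{lemma}
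\label{Doubling}
Let $E$ be a \JCstar-subtriple of $\BH$.
\begin{enumerate}[(a)]
\item If $E$ is reversible, then $\tilde E$ and $\tilde E^{**}$ are the sets of
fixed points of $\Psi$ in $T_E$ and $T_E^{**}$, respectively.
\item If $\TRO(E)$ is nuclear, so is $A_E$.
\item The breadth of $T_E$ is at most that of $\TRO(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), which is the argument of \cite[Lemma 4.2]{BFT}, let $w$ be a ternary
word in elements of $\tilde E$. Then $w+\Psi(w)=x\oplus x^t$, where $x$ is the sum
of a ternary word in $E$ and its reverse. So the projection $(\id+\Psi)/2$ maps
$T_E$ onto $\tilde E$, and hence maps $T_E^{**}$ onto $\tilde E^{**}$.

The kernel of $a\mapsto az$ on $A_E$ is isomorphic to an ideal of $A_E(1-z)$,
which is anti-isomorphic to $A_Ez$. This gives (b). For the same reason,
$T_E^{**}$ is the direct sum of $\TRO(E)^{**}$ and a direct summand of
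$(\TRO(E)^t)^{**}$, which gives (c).
\end{proof}

We quote three facts about nuclear $C^*$-algebras. A completely positive
contraction $\phi\colon A\to B$ is an \emph{$(X,\varepsilon)$-approximate
$*$-homomorphism} if $\|\phi(x)\phi(x^*)-\phi(xx^*)\|\leq\varepsilon$ for all
$x\in X\cup X^*$.

\begin{theorem}
\label{Quoted}
Let $A$ be a unital nuclear $C^*$-algebra, let $X$ be a finite subset of its unit
ball, and let $\varepsilon>0$.
\begin{enumerate}[(a)]
\item \textup{\cite[Theorem 6.5]{Christensen}} Every $C^*$-algebra at
Kadison--Kastler distance less than $1/101$ from $A$ is nuclear.
\item \textup{(\cite{Haagerup}; see \cite[\S3]{CSSWW})} There is a convex
combination $m=\sum\lambda_ia_i^*\otimes a_i$, with $\|a_i\|\leq1$, such that
$\|\sum\lambda_ia_i^*a_i-1\|<\varepsilon$ and such that $xm-mx$ has projective
tensor norm less than $\varepsilon$ for $x\in X$.
\item \textup{\cite[Lemma 3.2]{CSSWW}} There is a finite subset $Y$ of the unit
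ball of $A$ with the following property. If $\eta<1/17$, every
$(Y,\eta)$-approximate $*$-homomorphism $A\to B$ is within $8\sqrt{2\eta}$ in
norm of an $(X,\varepsilon)$-approximate $*$-homomorphism $A\to B$.
\end{enumerate}
\end{theorem}

The last lemma of this section will serve to tell our examples apart.

\begin{lemma}
\label{Spatial}
Let $E$ and $F$ be \JCstar-subtriples of $\BH$ containing $\KH$. Then $\KH$ is the
least non-zero ideal of each. Every surjective linear isometry
$\theta\colon E\to F$ has the form $x\mapsto uxv$ or $x\mapsto ux^tv$, with $u$
and $v$ unitary.
\end{lemma}

\begin{proof}
If $x\neq0$, then $\{x,k,k\}\neq0$ for some finite rank projection $k$. So every
non-zero ideal meets the simple triple $\KH$, and therefore contains it. It
follows that $\theta(\KH)=\KH$. By Kadison's theorem \cite{Kadison}, applied to
the bidual, $\theta$ agrees on $\KH$ with a map $\theta_0$ of the stated form.
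Both maps preserve triple products, so $\{\theta(x)-\theta_0(x),k,k\}=0$ for all
$x\in E$ and $k\in\KH$. Hence $\theta=\theta_0$.
\end{proof}

\section{Reversibility}
\label{secRev}

Closeness of two triples controls products of a fixed length only. We show that,
for a reversible triple, a fixed length is enough.

Let $E$ be a reversible \JCstar-subtriple of $\BH$, and put
\[
\cM=A_E^{**},\qquad W=e\cM(1-e)=T_E^{**},\qquad X=\tilde E^{**}.
\]
By a \emph{word} of length $k$ we mean a product of $k$ contractions, each of
which belongs to $X$, to $X^*$ or to $\IC e+\IC(1-e)$. We say that a subspace of
$\cM$ is \emph{short} if each contraction in it is a sum of at most $k$ words of
length at most $k$, where $k$ is an absolute constant. For a tripotent (partial
isometry) $u\in X$ we write $r(u)=uu^*+u^*u$. This is a projection fixed by
$\Psi$.

\begin{lemma}
\label{Corners}
Let $u\in X$ be a tripotent and let $r=r(u)$.
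\begin{enumerate}[(a)]
\item The space $r\cM(1-r)$ is short.
\item Let $g$ be a projection in $\cM$ which lies under one of $r$ and $1-r$ and
is subequivalent to the other. Then $g\cM$ is short.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $p=uu^*$, $q=u^*u$, $p'=e-p$ and $q'=1-e-q$. Then $\Psi(p)=q$ and
$\Psi(p')=q'$, so $\Psi$ exchanges $p\cM q'$ and $p'\cM q$. If $x$ is a
contraction in either of these spaces, then $x+\Psi(x)$ is a contraction, and it
lies in $X$ by Lemma~\ref{Doubling}(a). We have $x=p(x+\Psi(x))$ in the first
case and $x=(x+\Psi(x))q$ in the second. So both spaces are short. The four
blocks of $r\cM(1-r)$ are
\[
p\cM q',\qquad q\cM p'=(p'\cM q)^*,\qquad p\cM p'=u(q\cM p'),\qquad
q\cM q'=u^*(p\cM q'),
\]
and (a) follows.

For (b), suppose that $g\leq r$, that $v^*v=g$ and that $vv^*\leq1-r$. The space
$g\cM(1-r)$ is short by (a). If $x\in g\cM r$, then $x=v^*(vx)$, where $v$ and
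$vx$ belong to the short space $(1-r)\cM r$. The other case is symmetric.
\end{proof}

We write $c(g)$ for the central cover of a projection $g$. Recall that an abelian
projection $g$ is subequivalent to every projection $h$ with $c(g)\leq c(h)$
\cite[Proposition 6.4.6]{KR}.

\begin{proposition}
\label{Length}
The space $W$ is short.
\end{proposition}

\begin{proof}
Let $u$ be an extreme point of the unit ball of $X$, and keep the notation of the
preceding proof. Then $u$ is a tripotent and $X$ meets $W_0=p'\cM q'$ only in
zero \cite{Harris74}. We treat $W_0$ first.

As $W_0$ is $\Psi$-invariant, $\Psi=-\id$ on $W_0$. Since $\Psi$ reverses
products, $ab^*c=cb^*a$ for $a,b,c\in W_0$. Using this identity twice, we get
\[
(ab^*)(cd^*)=cb^*ad^*=c(da^*b)^*=c(ba^*d)^*=(cd^*)(ab^*)
\]
for $a,b,c,d\in W_0$. The left support $g$ of $W_0$ is therefore an abelian
projection, because $W_0W_0^*$ spans a weak*-dense subspace of $g\cM g$. The
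central projection $z_0=1-c(r)$ is fixed by $\Psi$, so
$z_0X\subseteq X\cap W_0=\{0\}$. Since $X$ generates $W$, we have $z_0W=\{0\}$,
and so $c(g)\leq c(r)$. Thus $g$ lies under $1-r$ and is subequivalent to $r$. By
Lemma~\ref{Corners}, both $W_0$ and $p'\cM q$ are short, and hence so is
$(1-r)W$.

Next consider $N=p\cM q$. This is a von Neumann algebra with identity $u$,
product $a\bullet b=au^*b$ and involution $a^\#=ua^*u$, and $\Psi$ restricts to a
$*$-antiautomorphism of it. Let $R=\{a\in N:\Psi(a)=a^\#\}$. This is a real von
Neumann algebra with $N=R+iR$, and its self-adjoint part is contained in $X$. Take
a maximal family of pairs of equivalent non-zero projections in $R$, all the
projections involved being mutually orthogonal. Summing, we obtain
\[
u=f_0+f_1+f_2,
\]
where $f_1$ and $f_2$ are equivalent and no further pair lies under $f_0$. The
$f_i$ are orthogonal tripotents of $X$. With $r_i=r(f_i)$ we have
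$r=r_0+r_1+r_2$, and $r_1$ is equivalent to $r_2$ in $\cM$. By
Lemma~\ref{Corners}(b), the spaces $r_1\cM$ and $r_2\cM$ are short.

It remains to deal with $r_0W$. Let $N_0$ and $R_0$ be the corners of $N$ and $R$
cut down by $f_0$. If $f$ is a projection in $R_0$, then
$f\bullet R_0\bullet(f_0-f)=\{0\}$, since the two supports of a non-zero element
would form a further pair. So every projection in $R_0$, and hence every
self-adjoint element of $R_0$, is central. This has two consequences. First,
$X\cap N_0$, which is the complex span of these elements, is a commutative von
Neumann subalgebra of $N_0$, and so is a TRO. Secondly, in an irreducible
representation of $N_0$ the elements $a+a^\#$ and $a^\#\bullet a$ become scalars,
for every $a\in R_0$. The image of $R_0$ is then a quadratic real division
algebra, of dimension at most four by the theorem of Frobenius. So the
irreducible representations of $N_0$ have dimension at most two. It follows that
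$r_0$ is a sum of at most four abelian projections of $\cM$.

Let $z_1=c(1-r_0)$ and $z_2=1-z_1$. Both are fixed by $\Psi$. The projection
$z_1r_0$ is a sum of at most four projections subequivalent to $1-r_0$, so
$z_1r_0\cM$ is short by Lemma~\ref{Corners}(b). Since $z_2\leq r_0$, we have
$z_2X\subseteq X\cap N_0$. The latter is a weak*-closed TRO, so it contains
$z_2W$. Thus $z_2W\subseteq X$ is short. Finally,
\[
1=(1-r)+r_1+r_2+z_1r_0+z_2,
\]
which completes the proof.
\end{proof}

\begin{corollary}
\label{CloseTROs}
There is a universal constant $C$ such that $d(T_E,T_F)\leq C\,d(E,F)$ for all
reversible \JCstar-subtriples $E$ and $F$ of $\BH$.
\end{corollary}

\begin{proof}
Let $\gamma=d(E,F)$, so that $\gamma\leq1$. By \eqref{Bidual}, a word of length
at most $k$ is within $(1+\gamma)^k-1\leq2^k\gamma$ of $A_F^{**}$. By
Proposition~\ref{Length}, every contraction in $T_E^{**}$ is within
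$k2^k\gamma$ of $A_F^{**}$, and hence of $eA_F^{**}(1-e)=T_F^{**}$. Now exchange
$E$ and $F$, and apply \eqref{Bidual} again.
\end{proof}

Breadth enters when we pass from the TROs to their linking algebras. It need be
assumed for only one of the two triples.

\begin{proposition}
\label{CloseLinking}
Let $E$ and $F$ be \JCstar-subtriples of $\BH$ such that $T_E$ has breadth at most
$n$. If $d(T_E,T_F)<\delta$ and $\eta=\delta\sqrt n\leq1/10$, then
$d(A_E,A_F)\leq7\eta$.
\end{proposition}

\begin{proof}
Write $L_E$ and $L_F$ for the biduals of $\mathscr L_{T_E}$ and
$\mathscr L_{T_F}$, and $l$ for the identity of $L_E$. Choose a row
$x=(x_1,\dots,x_n)$ over $T_E^{**}$ with $xx^*=l$. Let $a\in L_E$ be a
contraction. Approximating entry by entry, we find rows $y$ and $y'$ over
$T_F^{**}$ with $\|x-y\|\leq\eta$ and $\|ax-y'\|\leq\eta$. Since $a=(ax)x^*$, we
have $\|a-y'y^*\|\leq3\eta$. So every contraction in $L_E$ is within $3\eta$ of
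$L_F$.

Put $b=yy^*\in L_F$, so that $\|l-b\|\leq3\eta$. As $(1-l)T_E^{**}=\{0\}$, every
$w\in T_F^{**}$ of norm one satisfies
\[
\|(1-b)w\|\leq\delta+3\eta<1/2.
\]
Hence the spectral projection of $b$ in $L_F$ for the interval $[0,1/2]$
annihilates $T_F^{**}$, and so is zero. Thus $b$ is invertible in $L_F$, and the
row $b^{-1/2}y$ plays the part for $F$ that $x$ played for $E$. We conclude that
$d(L_E,L_F)\leq3\eta$. Applying $\Psi$ gives the same estimate for the right
algebras.

A contraction in $eA_Ee$ is the sum of a multiple of $e$ and an element of
$\mathscr L_{T_E}$ of norm at most two, and similarly in the other diagonal
corner. By \eqref{Bidual}, the diagonal part of a contraction in $A_E$ is within
$6\eta$ of $A_F$. Its off-diagonal part is within $\delta$ of $A_F$. The same
holds with $E$ and $F$ exchanged.
\end{proof}

\section{Isomorphisms}
\label{secIso}

Until the end of the proof of Theorem~\ref{Equivariant}, $\cC$ is any unital
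$C^*$-algebra and $\sigma$ is a conjugate linear $*$-automorphism of $\cC$ of
order two. We consider separable $\sigma$-invariant $C^*$-subalgebras $A$ and $B$
of $\cC$, with $A$ nuclear, and a finite dimensional $\sigma$-invariant
$C^*$-subalgebra $D$ such that $1\in D\subseteq A\cap B$. Put
$B_\infty=\ell_\infty(B)/c_0(B)$, regarded as a subalgebra of $\cC_\infty$, and
let $\iota\colon\cC\to\cC_\infty$ be the embedding as constant sequences.

\begin{lemma}
\label{Uniqueness}
Let $\phi,\psi\colon A\to B_\infty$ be unital $*$-homomorphisms with
$\|\phi-\psi\|\leq\eta<1/2$. There is a unitary $u\in B_\infty$ with
$\phi=\Ad u\circ\psi$ and $\|u-1\|\leq2\eta$. If $\phi$ and $\psi$ commute with
$\sigma$, then $u$ can be chosen so that $\sigma(u)=u$.
\end{lemma}

\begin{proof}
For $m$ as in Theorem~\ref{Quoted}(b), the element
$s=\sum\lambda_i\phi(a_i^*)\psi(a_i)$ satisfies $\|s-1\|\leq\eta+\varepsilon$ and
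$\|\phi(x)s-s\psi(x)\|<\varepsilon$ for $x\in X$. Since $A$ is separable, a
diagonal argument gives $s\in B_\infty$ with $\|s-1\|\leq\eta$ and
$\phi(x)s=s\psi(x)$ for all $x\in A$. When $\phi$ and $\psi$ commute with $\sigma$
we may replace $s$ by $(s+\sigma(s))/2$. Take $u=s|s|^{-1}$.
\end{proof}

\begin{definition}
An \emph{$\eta$-morphism} from $A$ to $B$ is a sequence of linear contractions
$\phi_k\colon A\to B$ such that the induced map $\phi\colon A\to B_\infty$ is a
$*$-homomorphism which commutes with $\sigma$, agrees with $\iota$ on $D$, and
satisfies $\|\phi-\iota|_A\|\leq\eta$.
\end{definition}

Note that a subsequence of an $\eta$-morphism is an $\eta$-morphism.

\begin{lemma}
\label{Existence}
For each $\eta>0$ there is $\gamma>0$, depending only on $\eta$, such that an
$\eta$-morphism from $A$ to $B$ exists whenever $d(A,B)<\gamma$.
\end{lemma}

\begin{proof}
Let $\gamma$ be small, so that $B$ is nuclear by Theorem~\ref{Quoted}(a). By the
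completely positive approximation property and Arveson's extension theorem, there
are completely positive contractions $\theta_k\colon\cC\to B$ with
$\theta_k(b)\to b$ for $b\in B$. For each contraction $a\in A$ it follows that
\[
\limsup_k\|\theta_k(a)-a\|\leq2\gamma,\qquad
\limsup_k\|\theta_k(a)\theta_k(a^*)-\theta_k(aa^*)\|\leq6\gamma.
\]
Apply Theorem~\ref{Quoted}(c), with tolerance $7\gamma$, to a subsequence of
$(\theta_k|_A)$. This gives completely positive contractions which induce a
$*$-homomorphism $\phi\colon A\to B_\infty$ with
$\|\phi-\iota|_A\|=O(\gamma^{1/2})$. The projection $\phi(1)$ is close to $1$, and
so equals $1$.

We shall twice conjugate $\phi$ by a unitary of $B_\infty$ at distance
$O(\gamma^{1/2})$ from $1$. Such unitaries lift to sequences of unitaries in $B$,
so the resulting maps are still induced by contractions. First, by
Lemma~\ref{Uniqueness} with $D$ in place of $A$, we may arrange that $\phi$ agrees
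with $\iota$ on $D$.

The $*$-homomorphism $\phi'=\sigma\circ\phi\circ\sigma$ has the same properties.
So $\phi'=\Ad u\circ\phi$ for a unitary $u$ at distance $O(\gamma^{1/2})$ from
$1$, and $u$ commutes with $D$. Conjugating this equation by $\sigma$ shows that
$v=\sigma(u)u$ commutes with $\phi(A)$. Also $\sigma(v)=uvu^*$. Square roots of
unitaries near $1$ will be those given by the binomial series, so that they
commute with $\sigma$. Put $u_1=uv^{-1/2}$. Then $\phi'=\Ad u_1\circ\phi$, and
\[
\sigma(u_1)u_1=\sigma(u)(uv^{-1/2}u^*)uv^{-1/2}=1.
\]
Hence $w=u_1^{1/2}$ satisfies $\sigma(w)=w^*$, and
\[
\sigma\circ(\Ad w\circ\phi)\circ\sigma=\Ad(w^*u_1)\circ\phi=\Ad w\circ\phi.
\]
As $w$ commutes with $D$, the map $\Ad w\circ\phi$ is as required.
\end{proof}

\begin{theorem}
\label{Equivariant}
There is a universal constant $\gamma_0>0$ such that, if $d(A,B)<\gamma_0$, there
is a $*$-isomorphism $\alpha\colon A\to B$ with the following properties:
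\begin{enumerate}[(a)]
\item $\alpha$ commutes with $\sigma$ and acts identically on $D$;
\item if $z\in\cC$ is a projection commuting with $A$ and $B$, and $a\in A$, then
$az=0$ if and only if $\alpha(a)z=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\eta=1/5$. Choose $\gamma_0$ so that $B$ is nuclear and there are
$\eta$-morphisms $(\phi_k)$ from $A$ to $B$ and $(\psi_k)$ from $B$ to $A$.

Let $G(B)$ be the group of unitaries in $B$ which are fixed by $\sigma$ and
commute with $D$. A unitary in $B_\infty$ with these two properties lifts to a
sequence in $G(B)$: average any lift over the unitary group of $D$ and over
$\sigma$, and take polar parts. Lemma~\ref{Uniqueness} therefore gives the
following.
\begin{quote}
$(*)$ If $(\chi_k)$ is an $\eta_1$-morphism and $(\chi_k')$ is an
$\eta_2$-morphism from $A$ to $B$, with $\eta_1+\eta_2<1/2$, then there are
$u_k\in G(B)$ such that $\|\chi_k'(a)-u_k\chi_k(a)u_k^*\|\to0$ for all $a\in A$.
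\end{quote}

Call a $*$-homomorphism $\chi\colon A\to B$ a \emph{morphism} if it satisfies (a)
and if $az=0$ implies $\chi(a)z=0$ for every $z$ as in (b). Morphisms are
preserved by pointwise limits and by conjugation with elements of $G(B)$.

We first produce a morphism from $(\phi_k)$. Let $X\subseteq A$ be finite and let
$\varepsilon>0$. For all sufficiently large $k$ and $l$ there is $w\in G(B)$ with
$\|w\phi_l(a)w^*-\phi_k(a)\|<\varepsilon$ for $a\in X$, since otherwise two
subsequences of $(\phi_k)$ would contradict $(*)$. Choose increasing finite sets
$X_k$ with dense union. After passing to a subsequence, we have $w_k\in G(B)$
with
\[
\|w_k\phi_{k+1}(a)w_k^*-\phi_k(a)\|<2^{-k}\qquad(a\in X_k).
\]
With $u_k=w_1\cdots w_{k-1}$, the maps $\Ad u_k\circ\phi_k$ converge pointwise to
a $*$-homomorphism $\phi\colon A\to B$ which satisfies (a). Let $z$ be as in (b).
On the ideal $\{a\in A:az=0\}$, the map $a\mapsto(\phi_k(a)z)_k$ defines a
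$*$-homomorphism into $\cC_\infty$ of norm at most $\eta$, and so it vanishes.
Thus $\phi$ is a morphism. In the same way we obtain a morphism
$\psi=\lim\Ad v_k\circ\psi_k$ from $B$ to $A$, with $v_k\in G(A)$.

Let $l(k)$ tend to infinity so quickly that $(\psi_{l(k)}\circ\phi_k)$ is a
$2\eta$-morphism from $A$ to itself and
\[
\|\psi(\phi_k(a))-v_{l(k)}\psi_{l(k)}(\phi_k(a))v_{l(k)}^*\|\to0\qquad(a\in A).
\]
This is possible because $A$ is separable and all the maps are contractions. The
constant sequence $\id_A$ is a $0$-morphism. By $(*)$ there are $y_k\in G(A)$ with
$\psi_{l(k)}\circ\phi_k-\Ad y_k\to0$ pointwise. Consequently
\[
\psi\circ\phi=\lim_k\Ad\bigl(\psi(u_k)v_{l(k)}y_k\bigr)
\]
pointwise, and the unitaries on the right belong to $G(A)$. Similarly
$\phi\circ\psi$ is a pointwise limit of conjugations by elements of $G(B)$.

We now use Elliott's approximate intertwining \cite[\S2.3]{Rordam}. Since
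$\phi(G(A))\subseteq G(B)$ and $\psi(G(B))\subseteq G(A)$, all the unitaries in
that argument can be taken from these two groups. It yields mutually inverse
$*$-isomorphisms $\alpha=\lim\Ad b_k\circ\phi$ and
$\alpha^{-1}=\lim\Ad a_k\circ\psi$, with $b_k\in G(B)$ and $a_k\in G(A)$. Both are
morphisms, which proves (a) and (b).
\end{proof}

We return to the notation of \S\ref{secBackground}.

\begin{theorem}
\label{Main}
There is a universal constant $c>0$ with the following property. Let $E$ and $F$
be separable reversible \JCstar-subtriples of $\BH$, and suppose that $\TRO(E)$ is
nuclear and has breadth at most $n$. If
\[
d(E,F)<\frac{c}{\sqrt n},
\]
then there is a TRO isomorphism from $\TRO(E)$ onto $\TRO(F)$ which maps $E$ onto
$F$. In particular, $E$ and $F$ are completely isometric.
\end{theorem}

\begin{proof}
By Lemma~\ref{Doubling}, $A_E$ is nuclear and $T_E$ has breadth at most $n$. By
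Corollary~\ref{CloseTROs} and Proposition~\ref{CloseLinking}, we can choose $c$ so
that $d(A_E,A_F)<\gamma_0$. Apply Theorem~\ref{Equivariant} with
$\sigma(a)=\Psi(a)^*$ and $D=\IC e+\IC(1-e)$.

The resulting isomorphism $\alpha\colon A_E\to A_F$ fixes $e$, so it maps $T_E$
onto $T_F$. It commutes with $\Psi$, so it maps $\tilde E$ onto $\tilde F$ by
Lemma~\ref{Doubling}(a). By Theorem~\ref{Equivariant}(b), the formula
$az\mapsto\alpha(a)z$ defines a $*$-isomorphism from $A_Ez$ onto $A_Fz$. Its
restriction to the upper right corner is the required map, because
$T_Ez=\TRO(E)$ and $\tilde Ez=E$, and likewise for $F$.
\end{proof}

In particular, a separable nuclear TRO of breadth $n$ is isomorphic to every
separable TRO at distance less than $c/\sqrt n$ from it. For \JCstar-algebras we
can also preserve the Jordan product.

\begin{corollary}
\label{JCalgebras}
There is a universal constant $c'>0$ such that any two separable reversible
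\JCstar-subalgebras $E$ and $F$ of $\BH$, with $\TRO(E)$ nuclear and $d(E,F)<c'$,
are Jordan $*$-isomorphic.
\end{corollary}

\begin{proof}
Enlarge $H$ by a one-dimensional summand on which $E$ and $F$ act as zero, and
let $z'\in\mathcal B(K)$ be the projection onto the two copies of this summand.
Here $T_E$ and $T_F$ are $C^*$-subalgebras of $\mathcal B(K)$. Put $A=T_E+\IC1$
and $B=T_F+\IC1$. Then $A$ is nuclear, being a corner of $A_E$, and
$d(A,B)\leq2C\,d(E,F)$ by Corollary~\ref{CloseTROs}. Apply
Theorem~\ref{Equivariant} in $\mathcal B(K)$, with $\sigma(a)=\Phi(a)^*$ and
$D=\IC1$. Since $T_E=\{a\in A:az'=0\}$, and similarly for $F$, we obtain a
$*$-isomorphism $T_E\to T_F$ which commutes with $\Phi$. It maps $\tilde E$ onto
$\tilde F$.
\end{proof}

\section{Cartan factors}
\label{secCartan}

We now show that each of the two exceptional families of \cite[Theorem 5.6]{BFT}
has representations which are uniformly close but inequivalent. Adding the
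compact operators makes the difference into an isometric invariant. Throughout,
$t_1,t_2,\dots$ are isometries of $\ell_2$ with mutually orthogonal ranges.

\subsection*{Hilbert spaces}

Let $n\geq2$ and let $G=\IC^n\otimes\ell_2$. For $\xi\in\IC^n$ define
$\hat\xi\colon\ell_2\to G$ by $\hat\xi(\zeta)=\xi\otimes\zeta$. Let
$U\colon\ell_2\to G$ be the isometry
\[
U\zeta=n^{-1/2}\sum_{i=1}^ne_i\otimes t_i\zeta,
\]
where $(e_i)$ is the standard basis of $\IC^n$. The range of $U$ is almost
orthogonal to every elementary tensor, since
$U^*\hat\xi=n^{-1/2}\sum\xi_it_i^*$ has norm $n^{-1/2}\|\xi\|$. With $s$ the
unilateral shift on $\ell_2$, put
\[
V=1+U(s-1)U^*.
\]
This is an isometry of $G$ of Fredholm index $-1$. For $j=0,1$ define
\[
\pi_j(\xi)=V^j\hat\xi,\qquad T_{n,j}=\pi_j(\IC^n)+\mathcal K(\ell_2,G).
\]
Each $\pi_j$ is a TRO embedding of the column Hilbert space, and the essential
norm of $\pi_j(\xi)$ is $\|\xi\|$. So $T_{n,j}$ is a separable type I TRO. Its
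bidual is the direct sum of $\mathcal B(\ell_2,G)$ and the column Hilbert space,
so it has breadth $n$. We identify $G$ with $\ell_2$ when convenient.

\begin{theorem}
\label{Hilbert}
We have $\|\pi_0(\xi)-\pi_1(\xi)\|\leq2n^{-1/2}\|\xi\|$ for $\xi\in\IC^n$, and
$d(T_{n,0},T_{n,1})\leq2n^{-1/2}$. The TROs $T_{n,0}$ and $T_{n,1}$ are not
linearly isometric.
\end{theorem}

\begin{proof}
The first estimate holds because $\pi_1(\xi)-\pi_0(\xi)=U(s-1)U^*\hat\xi$. The
second follows, since $\|\pi_j(\xi)+k\|\geq\|\xi\|$ for compact $k$.

Suppose that $\theta\colon T_{n,0}\to T_{n,1}$ is a surjective linear isometry,
and apply Lemma~\ref{Spatial}. For every $x\in T_{n,0}$, the operator $x^*x$ is a
scalar modulo the compact operators. If $\theta$ involved the transposition, the
same would be true of $yy^*$ for every $y\in T_{n,1}$. This fails for
$y=\pi_1(e_1)$, as $n\geq2$. So $\theta(x)=uxv$, with $u$ and $v$ unitaries on $G$
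and $\ell_2$.

Modulo the compact operators, $\theta$ induces a unitary $w$ on $\IC^n$. Thus
\[
\bigl(u(1\otimes v)-V(w\otimes1)\bigr)\hat\xi=\theta(\hat\xi)-\pi_1(w\xi)
\]
is compact for every $\xi$. Since $\sum\hat e_i\hat e_i^*=1$, the operator
$u(1\otimes v)-V(w\otimes1)$ is compact. But its two terms have indices $0$ and
$-1$, which is a contradiction.
\end{proof}

\begin{corollary}
\label{Sharp}
For $n\geq2$, let $\gamma_n$ be the largest number that can replace $c/\sqrt n$
in Theorem~\ref{Main}. Then $c/\sqrt n\leq\gamma_n\leq2/\sqrt n$. The same bounds
hold if $E$ and $F$ are required to be type I TROs. \qed
\end{corollary}

\subsection*{Spin factors}

Let $N=2m+1\geq3$, and let $s_1,\dots,s_N$ be anticommuting symmetries which
generate $M_{2^m}(\IC)$. Their product is a scalar. Let
$S=\mathrm{span}\{1,s_1,\dots,s_N\}$, and let $\beta$ be the Jordan
$*$-automorphism of $S$ with $\beta(s_i)=-s_i$. Since $N$ is odd, $\beta$ changes
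the sign of $s_1\cdots s_N$. So the elements $x\oplus\beta(x)$, for $x\in S$,
generate $M_{2^m}(\IC)\oplus M_{2^m}(\IC)$. This is the universal embedding of
$S$, and its operator space structure differs from that of $S$
\cite[\S\S5--6]{BFT}. We show that, with infinite multiplicity, the two
embeddings are nevertheless close.

On $H=\IC^{2^m}\otimes\ell_2$ put $\pi_0(x)=x\otimes1$ and
$\rho(x)=\beta(x)\otimes1$. We use the same symbols for the amplifications of
these maps to matrices.

\begin{lemma}
\label{SpinClose}
There is a unitary $Z\colon H\oplus H\to H$ such that
$\pi_1=Z(\pi_0\oplus\rho)Z^*$ satisfies
\[
\|\pi_0(x)-\pi_1(x)\|\leq10N^{-1/2}\|\pi_0(x)\|
\]
for all $k\geq1$ and all $x\in M_k(S)$.
\end{lemma}

\begin{proof}
The operator $U=N^{-1/2}\sum_{i=1}^Ns_i\otimes t_i$ is an isometry of $H$. For
$x=a_0\otimes1+\sum a_i\otimes s_i\in M_k(S)$, the anticommutation relations give
\[
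\pi_0(x)U-U\rho(x)=2N^{-1/2}\sum_{i=1}^Na_i\otimes1\otimes t_i.
\]
The norm of this operator is $2N^{-1/2}\|\sum_{i\geq1}a_i^*a_i\|^{1/2}$. Applying
the normalised trace of $M_{2^m}(\IC)$ to $x^*x$ gives $\sum_{i\geq0}a_i^*a_i$.
So, with $\delta=2N^{-1/2}\|\pi_0(x)\|$,
\begin{equation}
\label{AlmostIntertwine}
\|\pi_0(x)U-U\rho(x)\|\leq\delta,\qquad\|U^*\pi_0(x)-\rho(x)U^*\|\leq\delta,
\end{equation}
the second estimate being the first applied to $x^*$.

Choose isometries $v_1,v_2\in1\otimes\mathcal B(\ell_2)$ with
$v_1v_1^*+v_2v_2^*=1$. They commute with $\rho(S)$. Define
\[
Z(\xi,\zeta)=(1-UU^*)\xi+U(v_1U^*\xi+v_2\zeta).
\]
Then $Z$ is unitary, and $\pi_0(x)Z-Z(\pi_0(x)\oplus\rho(x))$ is the row with
entries
\[
[\pi_0(x),U(v_1-1)U^*]\qquad\text{and}\qquad(\pi_0(x)U-U\rho(x))v_2.
\]
By \eqref{AlmostIntertwine} these have norms at most $4\delta$ and $\delta$.
\end{proof}

For $j=0,1$ put $S_{N,j}=\pi_j(S)+\KH$. These are separable unital type I
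\JCstar-algebras. As $\pi_0$ and $\pi_1$ have infinite multiplicity,
\begin{equation}
\label{Essential}
\|\pi_0(x)\|\leq\|\pi_j(x)\|\leq\|\pi_j(x)+k\|
\end{equation}
for all matrices $x$ over $S$ and $k$ over $\KH$.

\begin{theorem}
\label{Spin}
The unital linear bijection $\pi_0(x)+k\mapsto\pi_1(x)+k$ from $S_{N,0}$ onto
$S_{N,1}$, and its inverse, differ from the inclusions into $\BH$ by at most
$10N^{-1/2}$ in completely bounded norm. The \JCstar-algebras $S_{N,0}$ and
$S_{N,1}$ are not linearly isometric.
\end{theorem}

\begin{proof}
The estimate follows from Lemma~\ref{SpinClose} and \eqref{Essential}. By
Lemma~\ref{Spatial}, a surjective linear isometry would extend to a linear
bijection from $\TRO(S_{N,0})$ onto $\TRO(S_{N,1})$ preserving $\KH$. But $\KH$
has codimension $4^m$ in the first of these and $2\cdot4^m$ in the second.
\end{proof}

\section{Distance zero}
\label{secZero}

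The examples of \S\ref{secCartan} change as the tolerance decreases. We conclude
by fixing the examples once and for all. Recall that the Banach--Mazur distance
between two Banach spaces is the infimum of $\|\theta\|\|\theta^{-1}\|$ over all
linear isomorphisms $\theta$ between them. Its completely bounded version is
defined in the same way.

\begin{theorem}
\label{DistanceZero}
\begin{enumerate}[(a)]
\item There is a family of continuum many separable type I TROs, no two of which
are linearly isometric, such that any two have Banach--Mazur distance one and
have, for every $\varepsilon>0$, TRO isomorphic copies in $\mathcal B(\ell_2)$ at
Kadison--Kastler distance less than $\varepsilon$.
\item There is a family of continuum many separable type I \JCstar-algebras, no
two of which are linearly isometric, such that any two have completely bounded
Banach--Mazur distance one and have, for every $\varepsilon>0$, unitarily
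equivalent copies in $\mathcal B(\ell_2)$ at Kadison--Kastler distance less than
$\varepsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}
We treat the two cases together. For $n\geq1$, let $C_n$ be the column Hilbert
space of dimension $n+1$ in case (a), and the spin factor $S$ with $N=2n+1$ in
case (b). Let $\pi_{n,0},\pi_{n,1}\colon C_n\to\BH$ be the embeddings of
\S\ref{secCartan}, transferred to one separable Hilbert space $H$, and put
$E_{n,j}=\pi_{n,j}(C_n)+\KH$. By Theorems~\ref{Hilbert} and~\ref{Spin}, and since
the $C_n$ have different dimensions, the triples $E_{n,j}$ are pairwise
non-isometric. Also
\begin{equation}
\label{Delta}
\|\pi_{n,0}(x)-\pi_{n,1}(x)\|\leq\delta_n\|\pi_{n,0}(x)\|\qquad(x\in C_n),
\end{equation}
where $\delta_n\to0$. In case (b) this holds for matrices over $C_n$ as well.

Let $H_n=H$ for $n\geq1$, and let $H_0=\bigoplus_{n\geq1}H$. Let $C$ be the
$c_0$-sum of the $C_n$, and let $\mathscr K$ be the $c_0$-sum of the algebras
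$\mathcal K(H_i)$ for $i\geq0$. Given $\omega\in\{0,1\}^{\IN}$ and
$x=(x_n)\in C$, define an operator on $\bigoplus_{i\geq0}H_i$ by
\[
\Pi_\omega(x)=\Bigl(\bigoplus_{n\geq1}\pi_{n,0}(x_n)\Bigr)\oplus
\pi_{1,\omega(1)}(x_1)\oplus\pi_{2,\omega(2)}(x_2)\oplus\cdots,
\]
and put $E(\omega)=\Pi_\omega(C)+\mathscr K$. The purpose of the component on
$H_0$ is to tie the others together. We have
$\|\Pi_\omega(x)+k\|\geq\|\Pi_\omega(x)\|$ for $k\in\mathscr K$, at all matrix
levels in case (b). So $E(\omega)$ is norm closed. It is a TRO in case (a) and a
\JCstar-algebra in case (b). It is of type I, because the TRO that it generates
is an extension of a $c_0$-sum of finite dimensional TROs by $\mathscr K$.

For each countable dense subset $\Omega$ of $\{0,1\}^{\IN}$, let $P_\Omega$ be
the $c_0$-sum of the $E(\omega)$ with $\omega\in\Omega$. There are continuum many
such sets, and we claim that the $P_\Omega$ form the required family.

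Let $\Omega$ and $\Omega'$ be two such sets, and fix $n_0$. Each meets every
cylinder in a countably infinite set. So there is a bijection
$f\colon\Omega\to\Omega'$ which preserves the first $n_0$ coordinates. Represent
$P_{\Omega'}$ as $\bigoplus_{\omega\in\Omega}E(f(\omega))$, on the same Hilbert
space as $P_\Omega$. Define $\theta\colon P_\Omega\to P_{\Omega'}$ on the summand
with index $\omega$ by
\[
\Pi_\omega(x)+k\longmapsto\Pi_{f(\omega)}(x)+k.
\]
By \eqref{Delta}, the maps $\theta$ and $\theta^{-1}$ differ from the inclusions
by at most $\sup_{n>n_0}\delta_n$. In case (b) this is so in completely bounded
norm. Letting $n_0$ increase proves the assertions about distances.

It remains to recover $\Omega$ from the triple $P=P_\Omega$. As in
Lemma~\ref{Spatial}, the minimal ideals of $P$ are the copies $J_{\omega,i}$ of
$\mathcal K(H_i)$ in the summands $E(\omega)$. For a minimal ideal $J$, let
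$J^\perp$ be the ideal of elements orthogonal to $J$. If $n\geq1$, then
$P/J_{\omega,n}^\perp$ is isomorphic to $E_{n,\omega(n)}$, and the image of
$J_{\omega,n}$ has finite codimension in it. By contrast, the image of
$J_{\omega,0}$ has infinite codimension in $P/J_{\omega,0}^\perp$. So the triple
structure determines which minimal ideals are of the form $J_{\omega,0}$.

Furthermore, for $n\geq1$,
\[
J_{\omega,0}^\perp+J_{\omega',n}^\perp\neq P\quad\text{if and only if}\quad
\omega=\omega'.
\]
Indeed, if $\omega=\omega'$, then the coordinate $x_n$ of the summand $E(\omega)$
vanishes on both ideals. If $\omega\neq\omega'$, then one ideal contains
$E(\omega)$ and the other contains all the remaining summands. Thus the ideal
$J_{\omega,0}$ determines the isometry classes of the triples $E_{n,\omega(n)}$,
and hence determines $\omega$. A surjective linear isometry from $P_\Omega$ onto
$P_{\Omega'}$ is a triple isomorphism, and so it can exist only if
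$\Omega=\Omega'$.
\end{proof}

\begin{remark}
The TROs in (a) are reversible and nuclear, and the \JCstar-algebras in (b)
generate nuclear TROs of breadth one. So neither finite breadth nor reversibility
can be removed from Theorem~\ref{Main}, even if the threshold is allowed to depend
on $E$. Theorem~\ref{DistanceZero} also shows that the Amir--Cambern theorem fails
for separable type I TROs, and that its completely bounded form \cite{RR} fails
for separable type I \JCstar-algebras. We have not decided whether reversibility
can be replaced in Theorem~\ref{Main} by a bound on the dimensions of the spin
factors and Hilbert spaces which occur as quotients of $E$ and $F$.
\end{remark}

\end{document}
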